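# THE CORRELATION EXPONENT OF WEAKLY COUPLED XY LAYERS THROUGHOUT THE BKT PHASE

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that any positive Josephson coupling, however weak, divides the correlation exponent η of an XY layer by at least the number N of layers in the stack. The exponent tends to exactly η/N as the coupling tends to zero. For the cosine model this holds at every temperature up to and including the Berezinskii-Kosterlitz-Thouless (BKT) point of one layer, where the limit is 1/(4N). For the Villain model it holds at all sufficiently low fixed temperatures. The only deep input is the recently established relation between exponent and stiffness in a single plane.

PACS Indices: 75.10.Hk, 05.50.+q, 74.50.+r, 11.15.Ha

---

A thin film of a layered superconductor is commonly modeled by a few XY planes joined by weak Josephson bonds. An isolated plane in its BKT phase has phase correlations that decay as $R^{-\eta}$. If the bonds lock $N$ planes together, their stiffnesses should add and the exponent should become $\eta/N$. The weak-coupling limit is therefore singular, and no finite order of perturbation theory in the bonds can establish it.

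Following earlier work on infinite stacks,$^{1}$ Rodriguez$^{2}$ factorized the weakly coupled Villain double layer by treating a nearly integer field as an integer one. He found that the exponent is halved at low temperature and equals 1/8 near $T_c$. Recent work on double layers is numerical or uses flow equations.$^{3}$ Rigorous results concern one plane, where the algebraic phase has long been known,$^{4,5}$ and where two 2026 preprints identify the exponent with the inverse stiffness.$^{6,7}$ Those arguments use planar height functions, which a stack lacks. For a stack, the best bounds we know of place the exponent between the bare spin-wave value$^{8}$ and the single-layer value $\eta$.$^{9}$ Here we prove the $\eta/N$ law, with the full vortex renormalization included in $\eta$. We use the idea of Garban and Spencer that a ferromagnet is at least as ordered as a Bayesian estimation problem,$^{10}$ and a discrete form of an estimator of Aru and Junnila.$^{11}$

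In the dual language of strong-coupling compact QED,$^{2,12}$ minus the logarithm of the correlation function is the potential between two static charges. Our result says that in the deconfined phase an infinitesimal interlayer coupling divides this logarithmic potential by $N$.

Place angles $\theta(x,l)$ on $\mathbb Z^2\times\{1,\dots,N\}$. Each bond has either the cosine weight $e^{\kappa\cos\nabla\theta}$ or the Villain weight $\sum_n e^{-n^2/2\kappa}e^{in\nabla\theta}$. Here $\kappa=\beta$ within layers and $\kappa=\beta_\perp$ between them. Let $C_{ll'}(x)=\langle\cos[\theta(0,l)-\theta(x,l')]\rangle$ in the limit of large free boxes.

Fourier expansion of the weights gives integer bond currents $n_e$. In an $L\times L\times N$ box whose side boundary is pinned to $\theta=0$, define the stiffness by

$$\Upsilon_N=\lim_{L\to\infty}L^{-2}\,{\rm Var}\sum_{e\parallel \hat x}n_e .\tag{1}$$

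For one layer write $\Upsilon=\Upsilon_1$, $\eta=1/(2\pi\Upsilon)$ and $\Delta=\eta/2$. Let $C(z,w)$ be its correlation function. Let $m(r)$ be its magnetization at the origin when all spins with $|x|\ge r$ are pinned to zero. We need only the single-layer property

$$\Upsilon\ge 2/\pi,\qquad m(r)\ge r^{-\Delta-o(1)}.\tag{2}$$

**Theorem.** *Assume (2). For every $N\ge2$, every $\beta_\perp>0$ and all $l,l'$, as $R=|x|\to\infty$,*

$$R^{-\eta/N-o(1)}\le C_{ll'}(x)\le R^{-1/(2\pi\Upsilon_N)+o(1)},\qquad\text{and}\qquad\lim_{\beta_\perp\downarrow0}\Upsilon_N=N\Upsilon .\tag{3}$$

Property (2) is known in two cases.

For the cosine model it holds at every $\beta\ge\beta_c$, where $\beta_c$ is the single-layer BKT point. The free height coefficient of Ref. 6 is $4\pi^2\Upsilon$. That paper proves that $\Upsilon$ is zero or at least $2/\pi$, with $\Upsilon=2/\pi$ at $\beta_c$. It also proves that $C(0,n\hat x)=n^{-\eta+o(1)}$ if $\Upsilon>0$, and that the decay is faster than any power if $\Upsilon=0$. The bound$^{5}$ $C(0,n\hat x)\ge1/(8n)$ excludes the latter case. Since $C(0,x)\le m(|x|/2)^2$, (2) follows.

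For the Villain model (2) holds at all sufficiently large $\beta$. Ref. 7 proves that in a pinned square of side $2n$, the smeared magnetization times $e^{G_n(x,x)/2\Upsilon}$ has a positive limit, where $G_n$ is the lattice Green function. Its coefficient-bridge theorem identifies the $\Upsilon$ in this formula with (1), and $\Upsilon/\beta\to1$. Monotonicity in the domain then gives $m(r)\ge cr^{-\Delta}$.

We use four correlation inequalities. Take uniform angles and centered Gaussian variables, weighted by $\exp\sum_\alpha J_\alpha\cos(\ell_\alpha-A_\alpha)$. Here $J_\alpha\ge0$, and the $\ell_\alpha$ are linear forms with integer coefficients in the angles. Let $Z(A)$ be the partition function. For such a form $a$, let $F(a)=\langle e^{ia}\rangle_{A=0}$.

(i) $F$ is nonnegative and increases with each $J_\alpha$.$^{9}$ Hence it increases when spins are pinned to zero or *wired*, meaning forced to be equal. It decreases when the Gaussian covariance is increased.

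(ii) $|\langle e^{ia}\rangle_A|\le F(a)$.$^{13}$ Hence $Z(A)/Z(0)$ decreases when untwisted couplings are added. At second order in $A$, the variance of any linear function of the currents increases.

(iii) $F(a+b)F(a-b)\ge F(a)^2F(b)^2$, and the same holds for $Z(A)/Z(0)$.

(iv) In an XY model with fields along $\theta=0$, $\langle\sin\theta_z\sin\theta_w\rangle$ decreases with the fields.$^{14}$

Inequality (iii) is due to Regev and Stephens-Davidowitz for lattice Gaussians,$^{15}$ and their proof carries over. Write two copies of the variables as $u-v$ and $u+v$. The two cosines add to $2\cos(\ell u-\frac{A+B}2)\cos(\ell v-\frac{B-A}2)$. Expanding the exponential turns a product of two partition sums into an inner product, and the Schwarz inequality gives (iii). A Villain bond is a limit of chains of cosine bonds,$^{16}$ so all four inequalities apply to it.

Let $e_z$ denote a unit charge at $z$. Suppose a free graph $D$ is obtained from a free graph $D'$ by deleting sites, and let $F^{\rm pin}$ refer to $D'$ with those sites pinned. Then (iv) and (i) give

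$$F^{\rm pin}(e_z-e_w)-F^{\rm pin}(e_z+e_w)\le C_D(z,w)\le C_{D'}(z,w)\le F^{\rm pin}(e_z-e_w).\tag{4}$$

Below, $c$ and $K$ are positive constants depending only on $\beta$ and $N$. Shifts of radii by a lattice spacing are absorbed in the error terms.

***Single layer.*** We first prove a McBryan-Spencer bound with the renormalized stiffness, valid for any $N$. Fix disjoint terminals, each a disc or the exterior of a disc, with integer charges $q_i$ of sum zero. Let $\psi$ be Lipschitz, piecewise smooth, constant near infinity, and equal to $\psi_i$ on terminal $i$. Magnify by $r$ and wire each terminal. Then

$$\limsup_{r\to\infty}\big\langle e^{i\sum q_i\theta_i}\big\rangle\le\exp\Big(-\sum q_i\psi_i+\frac{\Upsilon_N}2\int|\nabla\psi|^2\Big).\tag{5}$$

To see this, divide the range of $\psi$ by levels with small spacings $\tau_j$, including all the $\psi_i$. For each level, wire the sites where $\psi(x/r)$ is within $O(1/r)$ of it. The system becomes a chain of independent shells. The expectation is at most $\prod_jw_j$, where $w_j=\langle\cos Q_j\vartheta_j\rangle$, $\vartheta_j$ is the angle across shell $j$, and $Q_j$ is the total charge above it. Note that $\sum Q_j\tau_j=\sum q_i\psi_i$.

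The density $P$ of $\vartheta_j$ is a twisted partition function, and $V_j=-(\ln P)''(0)$ is the variance of the current through the shell. By (iii), $-(\ln P)''\le V_j$ everywhere, so $\int P'^2/P\le V_j$. Integration by parts and the Schwarz inequality give $Q_j^2w_j^2\le(1-w_j^2)V_j$. Therefore

$$-\ln w_j\ge\frac{Q_j^2}{2(V_j+Q_j^2)}\ge Q_j\tau_j-\tfrac12\tau_j^2(V_j+Q_j^2).$$

The current through the shell is $\sum n_e\nabla_e\tilde\psi$, where $\tilde\psi$ is $\psi$ truncated to the shell and rescaled to $[0,1]$. By (ii), pinning increases its variance. Pinning every site gives the crude bound $K\sum(\nabla_e\tilde\psi)^2$. Pinning a square grid of mesh $L$ gives independent tiles. Outside a set of vanishing area, $\nabla\tilde\psi$ is nearly constant on each tile, and the crude bound controls the errors. Letting $r\to\infty$ and then $L\to\infty$ gives $\limsup\tau_j^2V_j\le\Upsilon_N\int_{\rm shell}|\nabla\psi|^2$. Summing over $j$ and refining the levels proves (5).

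The same tiling shows that the limit (1) exists and is an infimum over $L$. Each finite box is continuous in $\beta_\perp$, so $\limsup_{\beta_\perp\downarrow0}\Upsilon_N\le N\Upsilon$. The inequality $\Upsilon_N\ge N\Upsilon$ follows from (ii).

Let $W_q(r,r')$ be the charge-$q$ correlation between the wired inside and the wired outside of an annulus. A radial $\psi$ in (5) gives $\limsup W_q(r,\lambda r)\le\lambda^{-q^2\Delta}$. Wiring intermediate circles then gives, for $q=1,2$ and any $\gamma>0$,

$$W_q(r,r')\le K(r/r')^{q^2\Delta-\gamma}\qquad(r'\ge r\ge r_\gamma).\tag{6}$$

The same holds in the stack with $1/(4\pi\Upsilon_N)$ in place of $\Delta$. Applying it around both endpoints proves the upper bound in (3). It remains to prove the lower bound.

Put $u(s)=-\ln m(e^s)-\Delta s$. Since $m(r')\le m(r)W_1(r,r')$, we have $u(s+h)\ge u(s)-o(1)$ for each $h\ge0$. With (2), this gives $u(s)=o(s)$ and $\sum_{j<n}|u(j+1)-u(j)|=o(n)$.

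By the Hardy-Littlewood maximal inequality and a diagonal argument, there is a set $\mathcal S\subset\mathbb N$ of density one with the following property. As $s\to\infty$ in $\mathcal S$, the mean of $|u(j+1)-u(j)|$ tends to zero, uniformly over intervals in $[0,2s]$ that contain $s$. So for $r=e^s$ with $s\in\mathcal S$,

$$\frac{m(\lambda r)}{m(r)}\to\lambda^{-\Delta},\qquad m(d)\le Km(r)(r/d)^{\Delta+o(1)}\quad(1\le d\le r).\tag{7}$$

The first limit is locally uniform in $\lambda$. All scaling limits below are taken along $\mathcal S$.

Consider a neutral configuration $a$ of $n$ charges $a_i=\pm1$ at sites $x_i$, with $x_i/r\to z_i$ distinct. Wiring a circle of radius $\rho r$ about each charge extracts a factor $m(\rho r)$. Apply (5) to $\psi=-\eta\sum a_j\ln\max(|z-z_j|,\rho)$, flattened on the small discs and far away at arbitrarily small cost. Letting $\rho\to0$ gives, on any subgraph of the plane,

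$$\limsup\frac{F(a)}{m(r)^n}\le\prod_{i<j}|z_i-z_j|^{\eta a_ia_j}.\tag{8}$$

Now pin all spins outside radius $\Lambda r$. The same computation gives

$$\limsup F^{\rm pin}(e_{x_1}+e_{x_2})/m(r)^2\le\Lambda^{-2\eta}|z_1-z_2|^\eta(1+o_\Lambda(1)).$$

Also $F^{\rm pin}(e_{x_i})\ge m(\Lambda r+|x_i|)$ by (i). Thus (iii) bounds $F^{\rm pin}(e_{x_1}-e_{x_2})$ from below. Using (4), (7) and (8), and letting $\Lambda\to\infty$, we get

$$C(x_1,x_2)/m(r)^2\to|z_1-z_2|^{-\eta}.\tag{9}$$

Since $\mathcal S$ has density one, the Messager-Miracle-Solé inequality$^{17}$ then gives $C(0,x)\ge|x|^{-\eta-o(1)}$ for all large $x$.

Next we cut out a free annulus $D=\{r_-<|x|<r_+\}$. Let $4r_-\le|z|\le|w|\le r_+/4$. Put $d=|z-w|$, $d_z=\min(d/3,|z|/4)$ and $d_w=\min(d/3,|w|/4)$. Apply (4) first to the exterior and then to the hole. In each error term, wire everything except small discs about $z,w$ and the annuli displayed below. This gives

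$$C(z,w)-C_D(z,w)\le m(\tfrac d3)^2\,W_2(2|w|,r_+)+m(d_z)m(d_w)\,W_2(r_-,\tfrac{|z|}2)\,W_1(2|z|,\tfrac{|w|}2),\tag{10}$$

where the last factor is omitted if $|w|\le4|z|$.

It is convenient to use the cylinder coordinate $\zeta=\ln(x/r)$, with $x$ regarded as a complex number. Define

$$G(\zeta)=-\ln|2\sinh(\zeta/2)|,\qquad\Gamma(a)=e^{-\eta\sum_{i<j}a_ia_jG(\zeta_i-\zeta_j)},\qquad\hat F(a)=\frac{F(a)}{\prod_im(|x_i|)} .$$

We set $\Gamma=0$ for non-neutral $a$. Let $D$ be $r$ times a fixed annulus. Suppose all $n$ charges lie at distance at least $t-1$ from its edges in the coordinate $\zeta$, with $t\ge K$. Then

$$e^{-Kn^2e^{-2\eta t}}\,\Gamma(a)\le\liminf\hat F_D(a)\le\limsup\hat F_D(a)\le\Gamma(a).\tag{11}$$

The upper bound is (8). For $n=2$ the lower bound follows from (7), (9), (10) and the limiting bound on $W_q$.

For general $n$, put $\sigma(a)=-\ln\liminf\hat F_D(a)/\Gamma(a)$. For neutral $a,b$ with disjoint supports, $\Gamma$ satisfies (iii) with equality. So (iii), together with the upper bound for $a-b$, gives $\sigma(a+b)\le2\sigma(a)+2\sigma(b)$. Pairing the charges into dipoles and adding these along a balanced binary tree proves (11).

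***Double layer.*** We now show that the relative phase of two Gaussian layers can be screened almost completely. Fix a small $\varepsilon=1/k$, with $k$ an integer, and a large multiple $M$ of $k$. Put $t=\varepsilon M$ and $\delta=2\pi/2^{k+3}$.

Let $\mathcal L$ be the part of the square lattice of mesh $\delta$ on the cylinder with $3t\le{\rm Re}\,\zeta\le M-4t$. A *cell* is the disc of radius $\delta/8$ about a point of $\mathcal L$. Let $\Omega$ be the union of the cells.

Let $\phi_1,\phi_2$ be independent free fields with covariance $\eta G$ on neutral measures, each with a uniform zero mode. Let $\chi=\phi_1-\phi_2$, and let $\chi_\rho$ be its average over circles of radius $\rho$. We couple the layers by the weight

$$\exp\Big(2\delta^{\eta-2}\rho^{-\eta}\int_\Omega\cos\chi_\rho\Big).\tag{12}$$

Its expansion is a Coulomb gas of interlayer charges, controlled by two standard estimates.$^{18}$ For $n$ points, let $d_i$ be the distance from point $i$ to the nearest other one, capped at 1. Then

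$$\Gamma(a)\le\prod_i(2/d_i)^{\Delta},\qquad\int_{\Omega^n}\prod_id_i^{-1/3}\le(KM)^n(n!)^{1/3}.\tag{13}$$

The first bound expresses positivity of the energy after each charge is spread over a circle of radius $d_i/2$. The same argument applies uniformly to circle-averaged charges. Up to a factor $K^n$, it also applies to a Dirichlet field well inside a disc.

For the second bound, let $d_i^-$ and $d_i^+$ be defined using only points of smaller and larger index, so that $d_i\ge d_i^-d_i^+$. The Schwarz inequality bounds the integral by $\int\prod(d_i^-)^{-2/3}$. Integrating in decreasing order of index, point $i$ contributes at most $KMi^{1/3}$.

Let $D_v$ be the disc of radius $\delta/4$ about $v\in\mathcal L$, and let $\Theta_v$ be the mean of $\chi$ over $\partial D_v$. Let $X$ be the mean of $\Theta$ over the last ring of $\mathcal L$ minus its mean over the first. Without coupling, ${\rm Var}\,X$ is of order $M$. We claim that with the weight (12), uniformly in small $\rho$,

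$$ {\rm Var}\,X\le K\varepsilon M.\tag{14}$$

First we decouple the cells. By the Markov property, $\chi=\Theta_v+h_v+\chi_v^0$ on $D_v$. The $\chi^0_v$ are Dirichlet fields, independent of each other and of the rest. Each $h_v$ is harmonic and vanishes at $v$.

Dropping the Dirichlet energy outside the discs can only increase the covariance of the $h_v$. It replaces them by independent fields $\tilde h_v$, the harmonic parts of free-boundary fields in the discs. Now use ${\rm Var}(A+B)\le\frac32{\rm Var}A+3\,{\rm Var}B$. The joint covariance of $\Theta$ and $\chi|_\Omega$ increases if we replace

$$\Theta\to\Theta'=\sqrt{3/2}\,\Theta,\qquad\chi\to\Theta'_v+\xi_v,\qquad\xi_v=\sqrt3\,\tilde h_v+\chi_v^0,$$

where the $\xi_v$ are independent of each other and of $\Theta'$. By (i), at second order in the charge, this replacement increases ${\rm Var}\,X$.

Integrating out the $\xi_v$ leaves a weight $\prod_vV(\Theta'_v)$, with $V$ even and positive. By scaling, $V$ depends only on $\rho/\delta$ and $\eta$. Every term in the expansion of its Fourier coefficients is nonnegative. The first-order term bounds $\hat V(1)$ from below, and the estimates (13), applied to one rescaled cell, bound $\hat V(0)$ from above. Hence $\omega=\hat V(1)/\hat V(0)\ge c$.

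Now draw $\Theta'$ from its Gaussian law. Observe $Y_v=\Theta'_v+{\rm noise}$, modulo $2\pi$, with independent noises of density proportional to $V$. The posterior law is the coupled model with phases shifted by $Y$. By (ii), at second order in the charge, the variance of $X$ in the unshifted model is at most its posterior variance. It is therefore at most $E(X-U)^2$ for any estimator $U(Y)$.

For $\lambda=2^j\delta$ with $1\le j\le k$, put $A_{v,\lambda}=\Theta'_{v+\lambda}-\Theta'_v$ and

$$X_\lambda=\frac{\delta^2}{2\pi\lambda}\sum_vA_{v,\lambda},\qquad U_\lambda=\frac{\delta^2}{2\pi\lambda}\sum_v\frac{\sin(Y_{v+\lambda}-Y_v)}{\omega^2E\cos A_{v,\lambda}} .$$

The sums run over $v$ with both $v$ and $v+\lambda$ in $\mathcal L$. The first sum telescopes and $\lambda\le1$, so $E(X-X_\lambda)^2\le K$.

Take $\lambda'\le\lambda$ and set $g={\rm Cov}(A_{v,\lambda},A_{v',\lambda'})$. Consider the corresponding summands of $U_\lambda-X_\lambda$ and $U_{\lambda'}-X_{\lambda'}$, without their prefactors. If the two bonds share no endpoint, Gaussian integration shows that their covariance is $\sinh g-g$. Otherwise its modulus is at most $Ke^{|g|}$. Moreover,

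$$g=3\eta\,[H(v+\lambda-v')-H(v-v')],\qquad H(\zeta)=G(\zeta-\lambda')-G(\zeta),$$

where $G(0)$ is read as $\ln(4/\delta)$. The explicit form of $G$ gives three bounds:

- For $|\zeta|\le2\lambda'$, $|H|\le K+\ln[\lambda'/\max(\delta,{\rm dist}(\zeta,\{0,\lambda'\}))]$.
- For $2\lambda'\le|\zeta|\le10$, $|H|\le K\lambda'/|\zeta|$.
- For $|v-v'|\ge5$, $|g|\le K\lambda\lambda'e^{-|v-v'|}$.

We have $|\sinh g-g|\le|g|^3e^{|g|}$. Since $\eta\le1/4$, $|g|$ is at most $3/2$ times the larger of the two values of $|H|$. The singularities are therefore of power at most $3/2$, up to logarithms, and are integrable.

For fixed $v$, it follows that $\delta^2$ times the sum over $v'$ of the absolute covariances is at most $K\lambda'^2$. This includes the at most four terms with a shared endpoint, each of which contributes at most $K\delta^2(\lambda'/\delta)^{3/2}$. Summing over $v$ gives

$$|E(U_\lambda-X_\lambda)(U_{\lambda'}-X_{\lambda'})|\le KM\lambda'/\lambda .$$

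The average $U$ of the $k$ estimators $U_\lambda$ thus satisfies $E(X-U)^2\le K+KM/k$. This proves (14).

***N layers.*** Take $N$ free fields, with a factor (12) for each adjacent pair. Let $\zeta,\zeta'$ have real parts in $[0,1]$ and $[M,M+1]$. Let $\nu$ be the uniform probability on the unit circle about $\zeta$ minus that about $\zeta'$.

Write $\phi_1$ as the layer average $\bar\phi$ plus a linear combination of the $\chi_l=\phi_l-\phi_{l+1}$. By (i), removing couplings increases variances. Removing all of them gives ${\rm Var}\,\bar\phi(\nu)\le\eta(M+K)/N$. Keeping only the $l$-th gives ${\rm Var}\,\chi_l(\nu)\le K\varepsilon M$, by (14), because $\chi_l(\nu)$ differs from $-X$ by a term of free variance at most $Kt$.

Iterating the case $F(2a)\ge F(a)^4$ of (iii) gives $F(a)\ge e^{-{\rm Var}(a)/2}$. Hence

$$\langle e^{i\phi_1(\nu)}\rangle\ge\exp(-\Delta M/N-K\sqrt\varepsilon M).\tag{15}$$

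As $\rho\to0$, the left side tends to $\mathcal Z[e_\zeta-e_{\zeta'}]/\mathcal Z[0]$, where

$$\mathcal Z[b]=\sum_{n\ge0}\frac{\delta^{(\eta-2)n}}{n!}\sum_{\rm labels}\int_{\Omega^n}\Gamma(a^1+b)\prod_{l\ge2}\Gamma(a^l).\tag{16}$$

A label assigns to a point opposite unit charges in two adjacent layers, and $a^l$ collects the charges in layer $l$. We have used that $G$ is harmonic off the origin and that a unit circle has zero self-energy. By (13), the $n$-th term is at most $K(K_\varepsilon M)^n(n!)^{-2/3}$, which justifies the limit. For large $M$ the terms with $n>M^2$ sum to at most $K2^{-M^2}$. They are negligible by (15), since $\mathcal Z[0]\ge1$.

We now return to the lattice. Let $B(s)=\{e^s\le|x|<2e^s\}$. For $s'\in\mathcal S$ and $s=s'+M$, a *block* consists of:

- layer 1 on $s'-2t<\ln|x|<s+t$;
- the other layers on $s'+t<\ln|x|<s-2t$;
- interlayer bonds at the sites with $\ln x-s'\in\Omega$.

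These bonds get the weight $e^{2p_x\cos\nabla\theta}$ or $\sum_np_x^{n^2}e^{in\nabla\theta}$, according to the model, with $p_x=\delta^{\eta-2}|x|^{-2}m(|x|)^{-2}$. Since $p_x\to0$ as $s'\to\infty$, they are eventually weaker than the true bonds. This is why any $\beta_\perp>0$ suffices.

For $p_x\le1/2$, the Fourier coefficients of either weight are at most those of $e^{2p_x\cos\nabla\theta}$. They are at least 1 at order zero and at least $p_x$ at orders $\pm1$.

Expand the block correlation between $z\in B(s')$ and $w\in B(s)$, both in layer 1, in the interlayer bonds. All terms are nonnegative. After dividing the numerator by $m(|z|)m(|w|)$, numerator and denominator are Riemann sums for (16), with $\hat F$ in place of $\Gamma$.

In the denominator, pin everything outside disjoint discs about the charges. By (7), the integrand is at most $K_M^n\prod d_i^{-1/3}$, including at coincident sites. So (11), (13) and dominated convergence bound the upper limit by $\mathcal Z[0]$.

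In the numerator, keep only distinct sites and $n\le M^2$. By (11) and Fatou's lemma, the lower limit is at least the corresponding part of (16) times $\exp(-KM^4e^{-2\eta\varepsilon M})$. This factor tends to one as $M\to\infty$.

The argument applies to every convergent sequence of rescaled endpoints. Therefore, for large $M$ and then all large $s'\in\mathcal S$, uniformly in $z$ and $w$,

$$\frac{C_{\rm block}(z,w)}{m(e^{s'})m(e^s)}\ge\exp(-\Delta M/N-K\sqrt\varepsilon M).\tag{17}$$

Blocks will be joined by *links*, which also bridge the scales missing from $\mathcal S$. For $s',s\in\mathcal S$ with $L=s-s'\ge4t$, a link is one layer on $s'-t-\varepsilon L<\ln|x|<s+t$.

For $z\in B(s')$ and $w\in B(s)$, (9) gives $C(z,w)\ge c\,m(e^s)^2$. By (6) with $\gamma=\Delta\varepsilon$, and by (7), the two errors in (10) are at most $Km(e^s)^2$ times $e^{-3\Delta t}$ and $e^{2\Delta\varepsilon L-3\Delta(t+\varepsilon L)}$ respectively. Both are small when $M$ is large. Thus, for large $s'$,

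$$\frac{C_{\rm link}(z,w)}{m(e^{s'})m(e^s)}\ge c\,\frac{m(e^s)}{m(e^{s'})}\ge c\,e^{-L}.\tag{18}$$

Next we show how to join pieces. Consider a chain of disjoint pieces, the first containing a spin $\theta_{\rm in}$ and the last a spin $\theta_{\rm out}$. Consecutive pieces overlap, in adjacent layers, on a translate of $B(s_j)$ with $s_j\in\mathcal S$. Keep the true interlayer bonds on these junctions and delete all other bonds between pieces.

Sample the pieces independently. On each junction bond observe $Y_z$, the later angle minus the earlier one plus noise. The noise has density proportional to the bond weight, with first Fourier coefficient $\omega_\perp>0$. The posterior law is the chain with shifted phases. So (i) and (ii) show that the stack correlation is at least $|E\,e^{i(\theta_{\rm in}-\theta_{\rm out})}\Phi|/(E|\Phi|^2)^{1/2}$, for any function $\Phi(Y)$. Choose

$$\Phi=\prod_j\frac1{\omega_\perp|B(s_j)|}\sum_{z\in B(s_j)}e^{iY_z}.$$

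The numerator is an average of products of the two-point functions of the pieces. In $E|\Phi|^2$, each junction carries two points $z,z'$. In both adjoining pieces, pin everything outside discs of radius $d=\frac12\min(|z-z'|,e^{s_j})$ about these points. The junction then contributes at most the average of $m(d)^4$, with an extra factor $\omega_\perp^{-2}$ when $z=z'$. By (7) this is at most $Km(e^{s_j})^4$ for large $s_j$, since the diagonal has probability $O(e^{-2s_j})$. Hence

$$\langle\cos(\theta_{\rm in}-\theta_{\rm out})\rangle\ge\prod_{\rm pieces}\min C_{\rm piece}\Big/\prod_{\rm junctions}Km(e^{s_j})^2,\tag{19}$$

where each minimum is over the entry and exit points. Assigning one factor $m(e^{s_j})$ to each side of a junction produces the normalization in (17) and (18).

It remains to choose the pieces for two points at a large distance $R$. We use the same construction around both points. Put $L_0=\ln R$ and pick $s_0\in\mathcal S$ between $(1-\varepsilon)L_0$ and $(1-\varepsilon/2)L_0$. Let $\ell_j=M$ for odd $j$ and $\ell_j=4t$ for even $j$. Let $L_j$ be the least integer satisfying

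$$L_j\ge\max(\ell_j,\,2t+\varepsilon L_{j-1}),\qquad s_j:=s_{j-1}-L_j\in\mathcal S .$$

Stop at the first $n$ with $s_n\le\varepsilon L_0$.

Piece $j$ is the link from $s_j$ to $s_{j-1}$, in layer 1 for odd $j$ and layer 2 for even $j$. If $L_j=M$ and $L_{j-1}=4t$ for an odd $j$, we use a block instead. The rule for $L_j$ makes all these pieces disjoint.

To count the blocks, put $E_0=L_0$ and $E_j=L_j-\ell_j$. Then $E_j\le\varepsilon E_{j-1}+g_j$, where $g_j$ is the number of integers outside $\mathcal S$ skipped at step $j$. Since $\sum g_j=o(L_0)$, we have $E_j\le\varepsilon^jL_0+E_j'$ with $\sum E_j'=o(L_0)$. Three things follow:

- Only $o(L_0)$ of the integers $E_j$ are nonzero.
- The pieces that are not blocks have total length at most $K\varepsilon L_0$.
- The construction stops with $s_n\ge\varepsilon L_0/2$, so every scale used tends to infinity with $R$.

At the inner end we add the disc $\ln|x|<s_n+t$, in the layer not used by link $n$. We attach to it the vertical path leading to the prescribed layer at its center. By (9) and the first term of (10), its normalized correlation is at least $c\,\omega_\perp^Nm(e^{s_n})\ge R^{-\varepsilon}$.

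The two chains are joined by layer 2 with two holes of radius $e^{s_0-t-\varepsilon L_0}$, one about each point. In the full plane the required correlation is at least $R^{-\eta-o(1)}$. By (4) and (6), each hole reduces it by at most

$$Km(e^{s_0}/4)^2R^{-3\Delta\varepsilon}\le R^{-\eta-\Delta\varepsilon+o(1)} .$$

The normalized correlation of this piece is therefore at least $R^{-\eta\varepsilon-o(1)}$.

Each chain contains at most $L_0/M$ blocks, and there are at most $KL_0/M$ pieces in all. Inserting (17) and (18) into (19) gives

$$C_{ll'}(x)\ge R^{-2\Delta/N-K\sqrt\varepsilon}$$

for all large $R$. Since $\varepsilon$ is arbitrary, the Theorem is proved. ∎

To summarize, $N$ cosine layers with any positive coupling have intralayer and interlayer correlations of at least $R^{-\eta/N-o(1)}$ throughout the BKT phase of a single layer. In particular they are at least $R^{-1/(4N)-o(1)}$ there. The upper and lower exponents both tend to $\eta/N$ at weak coupling. The value 1/8 proposed in Ref. 2 is thus exact for the cosine double layer, as the weak-coupling limit at the critical temperature of *one* layer. For the Villain model the law holds at low temperature, and at any other temperature where (2) holds. The verification of (2) rests on the preprints in Refs. 6 and 7. We have not shown that the two exponents in (3) coincide at fixed $\beta_\perp$. Nor do we make any claim about the critical point of the stack itself, or about decoupling in the normal phase.
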